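\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\D{\mathcal{D}}
\def\Dh{\widehat{\mathcal{D}}}
\def\eps{\varepsilon}
\DeclareMathOperator{\gr}{gr}

\title{Universal division rings of fractions of enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a Lie algebra over an arbitrary field. Cohn embedded its enveloping algebra $U(L)$ in a division ring $\D(L)$, and Lichtman proved that $\D(L)$ is the universal division ring of fractions when $L$ is free. In this article, we prove that $\D(L)$ is universal whenever $L$ has no nonzero perfect subalgebra. On the other hand, no universal division ring of fractions exists if $L$ has a nonzero finitely generated perfect subalgebra, and we show that this is the only obstruction when $U(L)$ is an Ore domain. Our main tool is a bound, sharp and independent of $L$, on the loss of degree caused by a matrix which is invertible over $\D(L)$. It lets us pass to limits and to extensions of Lie algebras without any amenability assumption.
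\end{abstract}

\tableofcontents

\section{Introduction}

Let $L$ be a Lie algebra over a field $k$. Cohn showed in \cite{Co61} that the enveloping algebra $U(L)$ embeds in a division ring, whether or not it satisfies the Ore condition. In the form given by Lichtman in \cite{Li95}, the construction is a microlocalization: one inverts all nonzero elements in a ring which is complete for the Poincar\'e--Birkhoff--Witt filtration. We write $\D(L)$ for the division ring generated there by $U(L)$.

A domain may have many division rings of fractions. At most one of them is \emph{universal}, in the sense that it inverts every square matrix which becomes invertible in some division ring. We study the following problem: for which $L$ does $U(L)$ have a universal division ring of fractions, and is it $\D(L)$? Lichtman proved in \cite{Li00} that $\D(L)$ is universal when $L$ is free. For a direct product of free Lie algebras, the existence of a universal division ring of fractions is due to Cohn \cite{Co97} for two factors and to Klep--Vinnikov--Vol\v{c}i\v{c} \cite{KVV} for any number of factors. We know of no earlier general criterion.

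More is known for group algebras. Lewin \cite{Le} treated free groups and Passman \cite{Pa} treated poly-$\Z$ groups. Jaikin-Zapirain conjectured in \cite{JZ} that the group algebra of every locally indicable group has a universal division ring of fractions, and proved this for groups which are residually (amenable and locally indicable).

The corresponding condition for Lie algebras is the following. We call $L$ \emph{locally indicable} if no nonzero finitely generated subalgebra $P$ is perfect, that is, satisfies $[P,P]=P$. Its role is already visible for the Lie algebra given by $[x,y]=z$, $[y,z]=x$ and $[z,x]=y$. We have
\[
\begin{pmatrix}1&z&-y\\ -z&1&x\\ y&-x&1\end{pmatrix}
\begin{pmatrix}x\\y\\z\end{pmatrix}=0 .
\]
This matrix is singular in every division ring containing $U(L)$, although the augmentation sends it to the identity.

\vspace{0.4cm}

We now describe the sections of the article. Section \ref{s2} recalls the construction of $\D(L)$. A square matrix $A$ over $U(L)$ is invertible over $\D(L)$ exactly when the difference $\deg v-\deg Av$ is bounded above on nonzero columns $v$. In this form the criterion does not survive a passage to the limit, because the bound could depend on the Lie algebra. Section \ref{s3} removes this dependence.

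\begin{theorem}\label{thmA}
Let $L$ be any Lie algebra and let $A$ be an $n\times n$ matrix over $U(L)$ with entries of degree at most $d$. Then $A$ is invertible over $\D(L)$ if and only if
\[ \deg Av\geq \deg v-(n-1)d \qquad \text{for all } v\in U(L)^n . \]
\end{theorem}

The proof is a dimension count. In general $U(L)$ has no F\o lner subspaces, but it does contain subspaces of polynomial growth which are invariant up to errors of much lower degree, and these are enough. In Section \ref{s4} we characterize local indicability in terms of matrices. This solves the problem whenever $U(L)$ is an Ore domain, for instance for all amenable Lie algebras.

\begin{theorem}\label{thmB}
A Lie algebra $L$ is locally indicable if and only if every matrix over $U(L)$ which becomes injective over some division ring is injective over $U(L)$. If $U(L)$ has a universal division ring of fractions, then $L$ is locally indicable. The converse holds when $U(L)$ is an Ore domain.
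\end{theorem}

Without the Ore condition, an injective square matrix need not be invertible over $\D(L)$. We treat this case in Section \ref{s5}, by means of a relative version of the dimension count.

\begin{theorem}\label{thmC}
The division ring $\D(L)$ is the universal division ring of fractions of $U(L)$ in each of the following cases.
\begin{enumerate}
\item $L$ has no nonzero perfect subalgebra. This includes all residually solvable Lie algebras, and hence all positively graded ones.
\item More generally, $L$ belongs to the smallest class which contains the amenable locally indicable Lie algebras and is closed under extensions and local embeddability.
\end{enumerate}
\end{theorem}

Local embeddability is defined in part \ref{s51}. It covers subalgebras, directed unions and residual constructions. Thus Theorem \ref{thmC} contains Lichtman's theorem and the Lie analogue of Jaikin-Zapirain's theorem, and in addition it allows extensions with non-amenable quotients.

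We do not obtain the full Lie analogue of Jaikin-Zapirain's conjecture: we do not know whether $\D(L)$ is universal for every locally indicable $L$. By Theorems \ref{thmB} and \ref{thmC}, the problem can remain undecided only when $U(L)$ is not an Ore domain and $L$ has nonzero perfect subalgebras, none of them finitely generated.

\section*{Notation}

\begin{enumerate}
\item[$\bullet$] $k$ is a field of arbitrary characteristic. All Lie algebras are over $k$.
\item[$\bullet$] $E$ is a division ring containing $k$ in its centre. We put $U_E(L)=E\otimes_k U(L)$ and write $\eps:U_E(L)\to E$ for the augmentation.
\item[$\bullet$] $\deg$ is the degree for the Poincar\'e--Birkhoff--Witt (PBW) filtration, with $\deg 0=-\infty$, and $\sigma$ is the principal symbol. The degree of a matrix or a column is the largest degree of its entries.
\item[$\bullet$] Modules and $E$-vector spaces are on the right, and matrices act on the left of columns. A matrix $A$ over a ring is \emph{injective} if $Av=0$ implies $v=0$. The Ore condition is the right one.
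\item[$\bullet$] For $b_1,\dots,b_r\in L$ and $\alpha\in\N^r$, we put $b^\alpha=b_1^{\alpha_1}\cdots b_r^{\alpha_r}$ and $|\alpha|=\alpha_1+\dots+\alpha_r$.
\end{enumerate}

\section{Microlocalization of enveloping algebras}\label{s2}

Part \ref{s21} recalls the definition of universality and gives the basic obstruction. Part \ref{s22} introduces the division ring $\D_E(L)$ and describes the matrices which it inverts.

\subsection{Universal division rings of fractions}\label{s21}

A division ring of fractions of a ring $R$ is a division ring which contains $R$ and is generated by it.

\begin{definition}
A division ring of fractions $D$ of $R$ is universal if the following holds. For every square matrix $A$ over $R$ and every homomorphism $\varphi$ from $R$ to a division ring such that $\varphi(A)$ is invertible, $A$ is invertible over $D$.
\end{definition}

This is equivalent to Cohn's definition by specializations, and it determines $D$ up to isomorphism \cite[\S7.2]{Co06}.

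\begin{prop}\label{perfect}
Suppose that $L$ is not locally indicable. Then there is a square matrix $A$ over $U(L)$ which is not injective and satisfies $\eps(A)=1$. In particular, $U(L)$ has no universal division ring of fractions.
\end{prop}
\begin{proof}
Let $P$ be a nonzero perfect subalgebra generated by $x_1,\dots,x_n$. The augmentation ideal of $U(P)$ is $I=\sum_j U(P)x_j$. Since $x_i\in[P,P]\subset I^2$, we can write $x_i=\sum_j c_{ij}x_j$ with $c_{ij}\in I$. The matrix $A=1-(c_{ij})$ kills the nonzero column $(x_j)_j$.
\end{proof}

The next lemma is the usual twist by the coproduct. It replaces an arbitrary homomorphism by an augmentation, which is why we allow coefficients in $E$.

\begin{lemma}\label{twist}
Let $\varphi:U_E(L)\to E'$ be a homomorphism to a division ring generated by the image of $\varphi$. There is a homomorphism $\tau:U_E(L)\to U_{E'}(L)$ such that $\eps\circ\tau=\varphi$ and $\deg\tau(u)=\deg u$ for all $u$.
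\end{lemma}
\begin{proof}
The centralizer of $\varphi(k)$ is a division subring containing the image of $\varphi$, so $k$ is central in $E'$. For $\lambda\in E$ and $x\in L$, put
\[ \tau(\lambda)=\varphi(\lambda)\otimes1,\qquad \tau(x)=\varphi(x)\otimes 1+1\otimes x . \]
The second formula defines a homomorphism of Lie algebras whose image commutes with $\tau(E)$. We thus obtain a filtered ring homomorphism with $\eps\circ\tau=\varphi$. Its associated graded map is the injection $E\otimes S(L)\to E'\otimes S(L)$.
\end{proof}

\subsection{The division ring $\D_E(L)$}\label{s22}

Put $R=U_E(L)$. The ring $\gr R=E\otimes S(L)$ is a polynomial ring in central variables over $E$. It is a directed union of noetherian domains, hence an Ore domain. The embedding theorem of Cohn therefore applies; see \cite{Co61}, \cite{Li95} or \cite[\S2.6]{Co95}.

\begin{theorem}[Cohn, Lichtman]\label{CL}
There are a division ring $\Dh\supset R$ and an extension $\deg:\Dh\to\Z\cup\{-\infty\}$ of the degree such that $-\deg$ is a valuation and the fractions $as^{-1}$, with $a,s\in R$ and $s\neq0$, are dense in $\Dh$.
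\end{theorem}

We write $\D_E(L)$ for the division subring of $\Dh$ generated by $R$, and $\D(L)=\D_k(L)$. A square matrix over $R$ is invertible over $\D_E(L)$ if and only if it is invertible over $\Dh$. If $R$ is an Ore domain, then $\D_E(L)$ is its classical ring of fractions. In that case, clearing denominators shows that a square matrix is invertible over $\D_E(L)$ if and only if it is injective over $R$.

\subsubsection*{Matrices invertible over $\D_E(L)$}

\begin{prop}\label{criterion}
For an $n\times n$ matrix $A$ over $R$, the following are equivalent.
\begin{enumerate}
\item $A$ is invertible over $\D_E(L)$.
\item There is an integer $c$ such that $\deg Av\geq\deg v-c$ for all $v\in R^n$.
\item There are an $n\times n$ matrix $P$ over $R$ and $s\in R\setminus\{0\}$ such that $\deg(AP-s\cdot1)<\deg s$.
\end{enumerate}
\end{prop}
\begin{proof}
First, finitely many elements of $\Dh$ can be approximated to any precision by fractions with a common denominator. Indeed, suppose that $a_is^{-1}$ approximates $w_i$ for $i<l$, and approximate $w_ls$ by $at^{-1}$. Then $a(st)^{-1}$ approximates $w_l$, and $a_is^{-1}=(a_it)(st)^{-1}$.

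Assume 1. Then 2 holds with $c=\deg A^{-1}$. Choose $P$ and $s$ such that $\deg(A^{-1}-Ps^{-1})<-\deg A$. Multiplying by $A$ on the left and by $s$ on the right gives 3.

Assume 3. Then $APs^{-1}=1-C$ with $\deg C<0$. This matrix is injective over $\Dh$, hence invertible, and 1 follows.

Finally, assume that 1 fails. There is $w\in\Dh^n$ of degree $0$ with $Aw=0$. Given $m\geq1$, choose $v\in R^n$ and $s\neq0$ such that $\deg(w-vs^{-1})\leq-m$. Then $\deg v=\deg s$ and $\deg Av\leq\deg v+\deg A-m$. Since $m$ is arbitrary, 2 fails.
\end{proof}

\section{A uniform bound on the loss of degree}\label{s3}

We construct almost invariant submodules of $R=U_E(L)$ in part \ref{s31}. We use them in part \ref{s32} to prove a counting inequality, of which Theorem \ref{thmA} is a special case.

\subsection{Almost invariant submodules}\label{s31}

For a subalgebra $N$ of $L$, we put $R_N=U_E(N)\subset R$.

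\begin{lemma}\label{almost}
Let $N\neq L$ be an ideal, let $S\subset R$ be finite and let $m\geq1$. There are $r\geq1$, elements $b_1,\dots,b_r\in L$ linearly independent modulo $N$, and an $R_N$-linear projection
\[ \pi:R\longrightarrow W=\bigoplus_{\alpha\in\N^r}b^\alpha R_N \]
which does not increase degrees and satisfies
\begin{equation}\label{eqalmost}
\deg\big(aw-\pi(aw)\big)\leq\deg a+\deg w-m\qquad(a\in S,\ w\in W).
\end{equation}
\end{lemma}
\begin{proof}
Choose a subspace $V_0\supsetneq N$ with $\dim V_0/N<\infty$ such that each $a\in S$ is an $E$-linear combination of products of at most $\deg a$ elements of $V_0$. Put $V_{j+1}=V_j+[V_j,V_j]$. Since $N$ is an ideal, the numbers $r_j=\dim V_j/N$ are finite. Let $r=r_m$, and choose $b_1,\dots,b_r$ so that $b_1,\dots,b_{r_j}$ span a complement of $N$ in $V_j$ for each $j\leq m$.

Form an ordered basis of $L$ by taking first $b_1,\dots,b_r$, then vectors completing them to a basis of a complement of $N$, and last a basis of $N$. Let $\pi$ be the projection which kills the ordered monomials containing a vector of the second kind. By the PBW theorem, $\pi$ is $R_N$-linear, has image $W$ and does not increase degrees. We also have
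\begin{equation}\label{eqNW}
NW\subset W .
\end{equation}
Indeed, since $N$ is an ideal, for $z\in N$ we can write $zb^\alpha=\sum_{\gamma\leq\alpha}b^\gamma z_\gamma$ with $z_\gamma\in N$.

For $0\leq j\leq m$, let $X_j(D)$ be the $E$-span of the products
\[ y_1\cdots y_t\,b^\beta u , \]
where $y_i\in V_j$, $\beta_i=0$ for $i\leq r_j$, $u\in U(N)$ and $t+|\beta|+\deg u\leq D$. We claim that
\begin{equation}\label{eqX}
X_j(D)\subset W+X_{j+1}(D-1)\qquad(j<m).
\end{equation}
By multilinearity, we may assume that each $y_i$ lies in $N$ or is one of $b_1,\dots,b_{r_j}$. Exchanging two adjacent factors $y_i$ changes the product by a term $y'_1\cdots y'_{t-1}b^\beta u$ with all $y'_i\in V_{j+1}$. This term belongs to $X_{j+1}(D-1)$, because the factors of $b^\beta$ of index at most $r_{j+1}$ come first and can be counted among the $y'_i$. Modulo $X_{j+1}(D-1)$, the product can therefore be put in the form $z_1\cdots z_s\,b^\alpha u$ with $z_i\in N$. This element lies in $W$ by \eqref{eqNW}, which proves \eqref{eqX}.

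Now let $a\in S$ and $w\in W$ be nonzero, and put $D=\deg a+\deg w$. Then $aw\in X_0(D)$. Applying \eqref{eqX} $m$ times, we get $aw=w'+z$ with $w'\in W$ and $\deg z\leq D-m$. Since $aw-\pi(aw)=z-\pi(z)$, this gives \eqref{eqalmost}.
\end{proof}

\subsection{The counting inequality}\label{s32}

A \emph{filtered free module} is a module $F=e_1R\oplus\dots\oplus e_qR$ together with integers $s_1,\dots,s_q$. We put
\[ \deg\Big(\sum_i e_iu_i\Big)=\max_i\,(s_i+\deg u_i),\qquad |F|=s_1+\dots+s_q . \]
The symbol of an element of $F$ lies in the free $\gr R$-module $\gr F$.

\begin{prop}\label{count}
Assume that $L\neq0$. Let $F$ and $F'$ be filtered free modules of the same rank. Let $B:F\to F'$ be an $R$-linear map which does not increase degrees and whose matrix is invertible over $\D_E(L)$. Let $v_1,\dots,v_p\in F$ have symbols which are linearly independent over $\gr R$, and let $e\geq0$ be an integer such that $\deg Bv_j\leq\deg v_j-e$ for all $j$. Then
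\[ pe\leq|F|-|F'| . \]
\end{prop}
\begin{proof}
Write $s_i$ and $s'_i$ for the degrees of the basis vectors of $F$ and $F'$. By Proposition \ref{criterion}, there is $c$ such that $\deg Bv\geq\deg v-c$ for all $v\in F$. Fix $m>\max(c,e)$. Apply Lemma \ref{almost} with $N=0$, taking for $S$ the entries of $B$ and of the $v_j$. Let $F_W\subset F$ and $F'_W\subset F'$ consist of the elements with all coordinates in $W$, and let $\pi$ act coordinatewise.

The entry $B_{li}$ has degree at most $s_i-s'_l$. Hence \eqref{eqalmost} gives
\[ \deg(Bw-\pi Bw)\leq\deg w-m\qquad(w\in F_W). \]
As $m>c$, the $E$-linear map $\pi B:F_W\to F'_W$ is injective. It does not increase degrees.

Put $v_{j,\alpha}=\pi(v_jb^\alpha)\in F_W$. By \eqref{eqalmost}, it differs from $v_jb^\alpha$ by an element of degree at most $\deg v_j+|\alpha|-m$. As $m>e\geq0$, we obtain
\[ \sigma(v_{j,\alpha})=\sigma(v_j)\sigma(b^\alpha),\qquad \deg \pi Bv_{j,\alpha}\leq\deg v_j+|\alpha|-e . \]
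For a large integer $D$, let $T\subset F_W$ be the $E$-subspace spanned by the elements of degree at most $D$ and by those $v_{j,\alpha}$ for which $D<\deg v_j+|\alpha|\leq D+e$. The symbols of the latter are linearly independent over $E$, so every nontrivial combination of them has degree greater than $D$. Moreover, $\pi B$ embeds $T$ in the part of $F'_W$ of degree at most $D$.

The part of $W$ of degree at most $D$ has dimension $h(D)=\binom{D+r}{r}$. Comparing dimensions, we find
\[ \sum_{i}h(D-s_i)+\sum_{j}\big(h(D+e-\deg v_j)-h(D-\deg v_j)\big)\leq\sum_{i}h(D-s'_i). \]
For fixed $t$, we have $h(D+t)=h(D)+(t+o(1))D^{r-1}/(r-1)!$ as $D\to\infty$. The terms $h(D)$ cancel because $F$ and $F'$ have the same rank. What remains is $-|F|+pe\leq-|F'|$.
\end{proof}

The following corollary and Proposition \ref{criterion} prove Theorem \ref{thmA}.

\begin{cor}\label{bound}
Let $A$ be an $n\times n$ matrix over $R$ of degree at most $d$ which is invertible over $\D_E(L)$. Then $\deg Av\geq\deg v-(n-1)d$ for all $v\in R^n$.
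\end{cor}
\begin{proof}
We may assume that $L\neq0$ and $v\neq0$. Apply Proposition \ref{count} with $p=1$, all $s_i=d$, all $s'_i=0$ and $e=\deg v+d-\deg Av$. It gives $e\leq nd$.
\end{proof}

\begin{example}
The constant is optimal for every $L\neq0$. Let $u\in U(L)$ have degree $d$ and let $J$ be the upper triangular nilpotent Jordan block of size $n$. If $A=1-uJ$ and $v$ is the last column of $A^{-1}$, then $\deg v=(n-1)d$ and $\deg Av=0$.
\end{example}

\begin{remark}
Proposition \ref{count} plays the part of the theorem of Sato--Kashiwara \cite{SK} that the determinant of a matrix of differential operators has no poles. Using a lower bound on determinants to pass to a limit is the idea behind L\"uck's approximation theorem \cite{Lu}. Here it gives the following statement, with no assumption on the quotients.
\end{remark}

\begin{cor}\label{approx}
Let $N_1\supset N_2\supset\cdots$ be ideals of $L$ with zero intersection, and let $A$ be a matrix over $U(L)$. For all large $i$, the rank of $A$ over $\D(L/N_i)$ equals its rank over $\D(L)$.
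\end{cor}
\begin{proof}
The rank is the largest size of an invertible square submatrix, so it suffices to compare invertibility for a square matrix $A$. For large $i$, the map $U(L)\to U(L/N_i)$ preserves the degrees of any given finite set of elements. If $A$ is invertible over $\D(L)$, condition 3 of Proposition \ref{criterion} therefore passes to $L/N_i$. If it is not, some column $v$ violates the inequality of Corollary \ref{bound}, and so does its image.
\end{proof}

\section{Locally indicable Lie algebras}\label{s4}

We prove Theorem \ref{thmB} in this section. Its first assertion is the Lie analogue of the theorem of Howie--Schneebeli \cite{HS} and Gersten \cite{Ge} that a group is conservative exactly when it is locally indicable. The induction below is modelled on the passage to infinite cyclic covers used for groups. The bases of part \ref{s41} take the place of Conrad's orderings \cite{Con}.

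\subsection{Triangular bases}\label{s41}

\begin{lemma}\label{basis}
Let $L$ be a locally indicable Lie algebra of finite or countable dimension. Then $L$ has a totally ordered basis such that, for all basis vectors $b\leq b'$, the bracket $[b,b']$ is a linear combination of basis vectors strictly greater than $b$.
\end{lemma}
\begin{proof}
Write $L$ as an increasing union of finite-dimensional subspaces $V_n$. For each $n$, put
\[ V_n^0=V_n,\qquad V_n^{j+1}=V_n^j\cap[H_n^j,H_n^j], \]
where $H_n^j$ is the subalgebra generated by $V_n^j$. If $V_n^j\neq0$, then $H_n^j$ is not perfect, so $V_n^{j+1}\neq V_n^j$. The sequence therefore reaches zero.

For nonzero $x\in V_n$, let $w_n(x)$ be the largest $j$ with $x\in V_n^j$. Fix a nonprincipal ultrafilter on $\N$ and let $\Gamma$ be the corresponding ultrapower of the ordered set $\N$. For nonzero $x\in L$, let $w(x)\in\Gamma$ be the class of the sequence $(w_n(x))_n$, which is defined for large $n$. Put $w(0)=\infty$. For $\gamma\in\Gamma$, the sets
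\[ L_{\geq\gamma}=\{x:w(x)\geq\gamma\},\qquad L_{>\gamma}=\{x:w(x)>\gamma\} \]
are subspaces. If $x,y\in V_n^j$ and $[x,y]\in V_n$, then $[x,y]\in V_n^{j+1}$. It follows that $[L_{\geq\gamma},L_{\geq\gamma}]\subset L_{>\gamma}$.

The function $w$ takes finitely many values on each $V_n$. Thus lifts of bases of the spaces $(V_n\cap L_{\geq\gamma})/(V_n\cap L_{>\gamma})$ form a basis of $V_n$. Each of these spaces embeds in the corresponding one for $V_{n+1}$, so the bases can be chosen to increase with $n$. Their union is a basis of $L$ such that each $L_{>\gamma}$ is spanned by basis vectors. Order it so that $w$ is nondecreasing. If $b\leq b'$, then $[b,b']\in L_{>w(b)}$, and every basis vector in this subspace is greater than $b$.
\end{proof}

\subsection{Injective matrices}\label{s42}

\begin{prop}\label{tower}
Let $L$ be locally indicable and let $A$ be a matrix over $R=U_E(L)$, not necessarily square. If $\eps(A)$ is injective, then $A$ is injective.
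\end{prop}
\begin{proof}
An equation $Av=0$ involves only a finitely generated subalgebra. We may therefore assume that $L$ has a basis as in Lemma \ref{basis}, and we write all elements as combinations of increasing monomials. Let $s$ be the number of basis vectors which occur in $v$. We show that $v=0$ by induction on $s$, for matrices of all sizes at once. If $s=0$, then $v$ has entries in $E$ and $\eps(A)v=0$, so $v=0$.

Suppose that $s\geq1$ and let $x$ be the least basis vector occurring in $v$. Let $H$ and $N$ be spanned by the basis vectors $b\geq x$ and $b>x$ respectively. Then $[H,H]\subset N$, and $v$ has entries in $R_H$. The increasing monomials in the vectors $b<x$ form a basis of the right $R_H$-module $R$. Let $A_0$ be the coefficient of the monomial $1$ in $A$. Then $A_0v=0$ and $\eps(A_0)=\eps(A)$. So we may assume that $A$ has entries in
\[ R_H=\bigoplus_{a\geq0}x^aR_N . \]
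The image $\bar A$ of $A$ over $U_E(H/N)=E[x]$ has constant term $\eps(A)$. Looking at the terms of lowest order in $x$, we see that $\bar A$ is injective.

Let $A$ have size $p\times n$. Choose $D$ and $D'$ so large that $v$ belongs to $F=\big(\bigoplus_{a\leq D}x^aR_N\big)^n$ and $AF$ is contained in $G=\big(\bigoplus_{a\leq D'}x^aR_N\big)^p$. Let $B$ be the matrix over $R_N$ of the map $A:F\to G$. Then $\eps(B)$ is the matrix of the restriction of $\bar A$ to columns of degree at most $D$, so it is injective. The matrix $B$ kills the column of coordinates of $v$, in which at most $s-1$ basis vectors occur. By induction, $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $L$ be locally indicable, and let $A$ be a matrix over $U(L)$ such that $\varphi(A)$ is injective for some homomorphism $\varphi$ to a division ring. We may assume that the image of $\varphi$ generates this division ring. Let $\tau$ be as in Lemma \ref{twist}. Then $\tau(A)$ is injective by Proposition \ref{tower}. Since $\tau$ is an injective homomorphism, $A$ is injective. If moreover $U(L)$ is an Ore domain and $A$ is square, then $A$ is invertible over $\D(L)$, so $\D(L)$ is universal. The remaining implications are given by Proposition \ref{perfect}.
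\end{proof}

\section{Dominant Lie algebras}\label{s5}

Part \ref{s51} reformulates universality in terms of the augmentation and shows that it passes to limits. Part \ref{s52} shows that it passes to extensions and proves Theorem \ref{thmC}.

\subsection{Definition and properties}\label{s51}

\begin{definition}
A Lie algebra $L$ is $E$-dominant if every square matrix $A$ over $U_E(L)$ with $\eps(A)$ invertible is invertible over $\D_E(L)$. It is dominant if it is $E$-dominant for every $E$.
\end{definition}

\begin{prop}\label{univ}
A Lie algebra $L$ is dominant if and only if, for every $E$, the division ring $\D_E(L)$ is the universal division ring of fractions of $U_E(L)$.
\end{prop}
\begin{proof}
Universality applied to $\varphi=\eps$ gives dominance. Conversely, let $L$ be dominant and let $\varphi:U_E(L)\to E'$ make the square matrix $A$ invertible. We may assume that the image of $\varphi$ generates $E'$. With $\tau$ as in Lemma \ref{twist}, the matrix $\tau(A)$ is invertible over $\D_{E'}(L)$. Hence there is $c$ such that
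\[ \deg Av=\deg\big(\tau(A)\tau(v)\big)\geq\deg\tau(v)-c=\deg v-c \]
for all $v$. We conclude by Proposition \ref{criterion}.
\end{proof}

A Lie algebra $L$ is \emph{amenable} if, for every finite-dimensional subspace $S\subset U(L)$ and every $\eta>0$, there is a nonzero finite-dimensional subspace $Y\subset U(L)$ with $\dim(Y+SY)\leq(1+\eta)\dim Y$. This is Elek's condition \cite{El}. It holds for solvable Lie algebras and for those of locally subexponential growth; see Bartholdi \cite{Ba}.

\begin{prop}\label{amen}
An amenable locally indicable Lie algebra is dominant. In particular, abelian Lie algebras are dominant.
\end{prop}
\begin{proof}
By Proposition \ref{tower}, it suffices to show that $U_E(L)$ is an Ore domain. We use Tamari's argument \cite{Ta}. Given nonzero $a,a'\in E\otimes S$ with $S$ finite-dimensional, choose $Y$ with $\dim SY<2\dim Y$. The $E$-linear map
\[ (E\otimes Y)^2\longrightarrow E\otimes SY,\qquad(u,u')\longmapsto au-a'u' \]
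has a nonzero kernel. As $U_E(L)$ is a domain, $a$ and $a'$ have a nonzero common right multiple.
\end{proof}

We say that $L$ is \emph{locally embeddable} in a class of Lie algebras if the following holds. For every finite-dimensional subspace $V\subset L$, there are a member $L'$ of the class and an injective linear map $f:V\to L'$ such that $f([x,y])=[f(x),f(y)]$ whenever $x$, $y$ and $[x,y]$ lie in $V$.

\begin{prop}\label{limits}
A Lie algebra which is locally embeddable in the class of dominant Lie algebras is dominant.
\end{prop}
\begin{proof}
Let $A$ be an $n\times n$ matrix over $U_E(L)$ of degree $d$ with $\eps(A)$ invertible, and let $v\in U_E(L)^n$. Expand $A$ and $v$ in ordered monomials for some ordered basis of $L$. The expansion of $Av$ is obtained by finitely many applications of the rule $b'b=bb'+[b',b]$. Let $V$ be spanned by all basis vectors occurring in $A$, in $v$ or in this computation, and choose $f:V\to L'$ as above with $L'$ dominant.

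Replacing each basis vector $b$ by $f(b)$ gives a matrix $A'$ and a column $v'$ over $U_E(L')$. The same computation shows that this substitution turns $Av$ into $A'v'$. It preserves degrees and augmentations, because the $f(b)$ are part of an ordered basis of $L'$. Thus $A'$ is invertible over $\D_E(L')$, and Corollary \ref{bound} gives
\[ \deg Av=\deg A'v'\geq\deg v'-(n-1)d=\deg v-(n-1)d . \]
The algebra $L'$ depends on $v$, but the constant does not. Proposition \ref{criterion} therefore applies.
\end{proof}

\subsection{Extensions}\label{s52}

In the following theorem, nothing is assumed about the quotient $L/N$.

\begin{theorem}\label{ext}
Let $N$ be an ideal of $L$ which is $E$-dominant. Let $A$ be a square matrix over $R=U_E(L)$ whose image $\bar A$ over $\bar R=U_E(L/N)$ is invertible over $\D_E(L/N)$. Then $A$ is invertible over $\D_E(L)$.
\end{theorem}
\begin{proof}
The cases $N=0$ and $N=L$ are immediate, and we exclude them. Let $n$ be the size of $A$, let $d=\deg A$ and put $m=nd+1$. Suppose that $A$ is not invertible over $\D_E(L)$. By Proposition \ref{criterion}, there is a nonzero $v\in R^n$ with
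\begin{equation}\label{eqv}
\deg Av\leq\deg v+d-m .
\end{equation}
Apply Lemma \ref{almost} to the ideal $N$, the integer $m$ and the set of entries of $A$ and $v$. Put $h(D)=\binom{D+r}{r}$ and fix $D\geq\deg v$. The rest of the proof has three steps.

\begin{enumerate}
\item \emph{We compress $A$ to a matrix over $R_N$.} Consider the free $R_N$-modules
\[ F=\Big(\bigoplus_{|\alpha|\leq D}b^\alpha R_N\Big)^n\subset G=\Big(\bigoplus_{|\alpha|\leq D+d}b^\alpha R_N\Big)^n . \]
The rank of $F$ is $q=nh(D)$. The map $\pi A$ is $R_N$-linear and sends $F$ to $G$. Let $C$ be its matrix in the monomial bases. We claim that $\eps(C)$ is injective.

The quotient map $R\to\bar R$ sends $b^\alpha u$ to $\bar b^\alpha\eps(u)$ for $u\in R_N$. So we must show that $\pi Aw$ has nonzero image in $\bar R^n$ whenever $w$ is a nonzero $E$-linear combination of basis vectors of $F$. For such $w$ we have $\deg\bar w=\deg w$. Corollary \ref{bound} and \eqref{eqalmost} give
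\[ \deg\bar A\bar w\geq\deg w-(n-1)d>\deg w+d-m\geq\deg(Aw-\pi Aw). \]
The quotient map does not increase degrees, so the claim follows.

\item \emph{We extract a square matrix.} Choose $q$ rows of $\eps(C)$ which form an invertible matrix. Let $F'\subset G$ be spanned by the corresponding basis vectors, and let $B:F\to F'$ be $\pi A$ followed by the coordinate projection. Since $N$ is $E$-dominant, the matrix of $B$ is invertible over $\D_E(N)$.

Filter $F'$ by the PBW degree of $R^n$, and $F$ by the PBW degree increased by $d$. These are filtered free $R_N$-modules, and $B$ does not increase degrees. The basis of $F$ consists of the $q$ basis vectors of $G$ of lowest PBW degree. Therefore
\[ |F|-|F'|\leq qd=nd\,h(D). \]

\item \emph{We count the columns whose degree drops.} For $|\alpha|\leq D-\deg v$, put $v_\alpha=\pi(vb^\alpha)\in F$. By \eqref{eqalmost}, the difference $vb^\alpha-v_\alpha$ has PBW degree at most $\deg v+|\alpha|-m$. Hence the symbol of $v_\alpha$ in $(\gr R)^n$ is $\sigma(v)\sigma(b^\alpha)$. These symbols are linearly independent over $\gr R_N$, because the $\sigma(b^\alpha)$ are and $\gr R$ is a domain.

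Moreover, \eqref{eqv} gives
\[ \deg Bv_\alpha\leq\deg Av_\alpha\leq(\deg v+|\alpha|+d)-m , \]
where the term in parentheses is the degree of $v_\alpha$ in $F$. Proposition \ref{count}, applied to the Lie algebra $N$, now yields
\[ (nd+1)\,h(D-\deg v)\leq nd\,h(D). \]
\end{enumerate}
The polynomial $h$ does not depend on the choice of $D$. Since $h(D-\deg v)/h(D)$ tends to $1$, the last inequality is false for large $D$.
\end{proof}

\begin{cor}\label{closure}
The class of dominant Lie algebras is closed under extensions, subalgebras and directed unions. A residually dominant Lie algebra is dominant.
\end{cor}
\begin{proof}
Suppose that $N$ and $L/N$ are dominant and that $\eps(A)$ is invertible. Then $\bar A$ is invertible over $\D_E(L/N)$, and Theorem \ref{ext} applies. In particular, finite products of dominant Lie algebras are dominant. The other assertions then follow from Proposition \ref{limits}.
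\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $\mathcal X$ be the class described in point 2. Its members are dominant by Propositions \ref{amen} and \ref{limits} and Corollary \ref{closure}. Proposition \ref{univ} therefore gives point 2.

For point 1, consider the transfinite derived series of $L$. It is given by $L^{(0)}=L$ and $L^{(\mu+1)}=[L^{(\mu)},L^{(\mu)}]$, with intersections at limit ordinals. We show by induction that $L/L^{(\mu)}\in\mathcal X$. At a successor ordinal, we have an extension with abelian kernel. At a limit ordinal $\mu$, every finite-dimensional subspace of $L/L^{(\mu)}$ injects into $L/L^{(\nu)}$ for some $\nu<\mu$, so $L/L^{(\mu)}$ is locally embeddable in $\mathcal X$.

The series eventually stabilizes at a perfect ideal. If $L$ has no nonzero perfect subalgebra, this ideal is zero, and $L\in\mathcal X$.
\end{proof}

\begin{example}~
\begin{enumerate}
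\item The enveloping algebra of a finite-dimensional Lie algebra has a universal division ring of fractions if and only if the Lie algebra is solvable.
\item Let $R$ be a quotient of a free associative algebra by homogeneous Lie polynomials. Examples are tensor products of free algebras, partially commutative algebras and infinitesimal pure braid algebras. Then $R=U(L)$ with $L$ positively graded, so $\D(L)$ is its universal division ring of fractions. If $R$ is finitely generated, Corollary \ref{approx} computes the rank of any matrix over $R$ in a finite-dimensional nilpotent quotient of $L$.
\item Let $M$ be the Lie algebra of finitely supported strictly upper triangular matrices indexed by $\mathbb Q$. It is perfect and locally nilpotent. By Corollary \ref{closure}, every Lie algebra containing $M$ as an ideal with residually solvable quotient is dominant. Thus a perfect subalgebra which is not finitely generated need not be an obstruction.
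\end{enumerate}
\end{example}

We end with a relative form of Theorem \ref{thmB}, in which $L$ is arbitrary. In Cohn's language, it says when the projection $U(L)\to U(L/N)$ extends to a specialization from $\D(L)$ to $\D(L/N)$.

\begin{cor}
Let $N$ be an ideal of $L$ such that $U(N)$ is an Ore domain. The following are equivalent.
\begin{enumerate}
\item Every square matrix over $U(L)$ which is invertible over $\D(L/N)$ is invertible over $\D(L)$.
\item $N$ is locally indicable.
\end{enumerate}
\end{cor}
\begin{proof}
If $N$ is locally indicable, it is $k$-dominant by Proposition \ref{tower} and the Ore condition, so Theorem \ref{ext} gives 1. Otherwise, Proposition \ref{perfect} provides a square matrix over $U(N)$ which is not injective and whose image over $U(L/N)$ is the identity.
\end{proof}

\end{document}
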